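\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{external}{Theorem A}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\fr}{\operatorname{frac}}

\begin{document}

\title{Joint Crosstalk-Avoidance and Error-Correction Coding in Polynomial Time, Within a Constant Number of Wires of the Optimum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A parallel bus suffers from crosstalk when neighboring wires switch in opposite directions, and it suffers from noise. Coding can deal with both at the price of extra wires. The guarantees known for efficient codes miss the optimum by a number of wires that grows almost linearly with the bus width $N$.

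We reduce this number to a constant. Let $\lambda_N$ be the growth rate of the number of crosstalk-free word sequences. Whatever its complexity and latency, no code carries more than $\lambda_N$ messages per clock cycle, and no code that corrects $t$ errors per cycle carries more than $O(\lambda_N/N^t)$. For every fixed $t$ and all large $N$, we construct $t$-error-correcting codes with polynomial-time encoders and decoders that carry at least $(1-1/N)\lambda_N/(2N)^t$ messages per cycle. They work for every data sequence, and each message is decoded from three consecutive bus words with a latency of one cycle.

This one cycle is necessary: every code without latency loses at least $\frac12\log N-O(1)$ further bits per cycle. For zero latency we give polynomial-time codes whose gap to capacity is polynomially small in $N$. The constructions use a reduction of the bus constraint to perfect matchings, together with the recent approximation algorithm for counting them.
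\end{abstract}

\section{Introduction}

\subsection{Motivation and Related Work}

The delay of an on-chip bus is largest when two adjacent wires switch in opposite directions. A crosstalk-avoidance code (CAC) excludes such transitions, while an error-correction code (ECC) protects the bus against noise. The designer of a joint code faces a basic question: how many wires are needed to send $K$ bits per clock cycle without opposing transitions and with $t$ errors corrected, and can that number be attained by an efficient encoder and decoder?

Victor and Keutzer \cite{VK} showed that a memoryless CAC has asymptotic rate at most about $0.694$. They obtained better codes with memory by pruning the graph of allowed transitions, which has $2^N$ vertices for a bus of $N$ wires. Decision diagrams \cite{DGK} and variable-rate bit stuffing \cite{Chang} were later used to simplify codes with memory. Wadayama and Izumi \cite{WI} proved the existence of codes of rate $0.8325$ with a stateless decoder.

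Joint codes were studied by Patel and Markov \cite{PM} and by Sridhara and Shanbhag \cite{SS}, who shield the parity wires. Our starting point is the work of Niesen and Kudekar \cite{NK}. They put the parities on \emph{free wires}, which the previous bus word $a$ leaves unconstrained, and obtain the rate
\begin{equation}\label{eq:nk}
R_{\mathsf{CAC}}(a)+R_{\mathsf{ECC}}-1 .
\end{equation}
Here $R_{\mathsf{CAC}}(a)\approx0.824$ if $a$ is uniformly distributed. The previous word is, however, determined by earlier data. If it is alternating, then $R_{\mathsf{CAC}}(a)\approx0.694$ and no wire is free. An optimal code has to steer the bus toward words that leave many options for later cycles.

This makes the problem one of two-dimensional constrained coding. State splitting \cite{ACH} approaches the capacity of the $N$-wire bus, but it operates on the graph with $2^N$ vertices. The parallel encoders of Halevy and Roth \cite{HR} and of Tal, Etzion, and Roth \cite{TER} approach the asymptotic capacity by cutting the bus into shielded strips. Their complexity is exponential in the strip width. In polynomial time the strips thus have width $O(\log N)$, and order $N/\log N$ wires are spent on shields. To our knowledge this is the smallest overhead previously guaranteed in polynomial time, even for $t=0$.

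\subsection{Summary of Contributions}

We answer the question above, for every fixed $t$, to within an additive constant. The number of wires needed is
\begin{equation}\label{eq:wires}
\frac{K+t\log K}{C}+O(1),
\end{equation}
where $C>0.8479$ is the capacity per wire. The lower bound holds for codes of arbitrary complexity and latency. The upper bound is attained in polynomial time with a latency of one cycle. For $t=0$ the number of messages is optimal up to a factor $1-1/N$.

The ECC can be any shortened cyclic code of small redundancy, such as a BCH code or a cyclic redundancy check. Each parity bit costs one data bit, whatever the state of the bus. Each word is corrected on its own, and an uncorrectable word damages at most three messages.

We also show that \eqref{eq:wires} cannot be attained if a message must be decoded in the cycle in which it is sent, as in \cite{NK}. Such codes need at least $(\log K)/(2C)-O(1)$ additional wires. For them we give a polynomial-time construction with $O(K^{5/6})$ additional wires.

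The scheme rests on three steps. First, we write the number of continuations of a bus word as a number of perfect matchings. This can be approximated by a 2026 algorithm of OpenAI \cite{OpenAI,LM}, the one deep result that we use without proof. Second, we turn these estimates into a fixed-rate encoder whose undelivered information is always cleared by the next word. Third, a local surgery shows that a constant fraction of the wires is typically free with respect to both the past and the future. This extension of the free wires of \cite{NK} gives the embedding of the ECC and both converses.

Several ingredients have precedents. Approximate eigenvectors are the basis of state splitting \cite{ACH}, and our encoder state resembles that of asymmetric numeral systems \cite{Duda}. Coding with approximate counts appears in \cite{OR,TVZ}, and choosing among scrambled candidates in \cite{Fair}. Schwartz and Bruck \cite{SB} counted certain constrained arrays exactly through planar matchings, and matching gadgets for four-edge constraints are studied in \cite{McQ,CL}. The converses use weighted sphere packing \cite{FVY} and the antichain argument of Erd\H{o}s \cite{Erdos}.

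The results are asymptotic. The degree of the polynomials and the required bus width are far too large for hardware. The codes are specified by a random string, drawn once, whose success we cannot efficiently test. We treat a bounded number of errors per cycle and do not determine the capacity under the constant erasure probability considered in \cite{NK}.

\subsection{Organization}

Section~\ref{sec:background} sets up the model. Section~\ref{sec:scheme} describes the coding scheme, and Section~\ref{sec:analysis} states its performance and the matching converse. Section~\ref{sec:latency} treats codes without latency. The proofs are in the appendices.

\section{Background on Crosstalk-Avoidance Codes with Memory}
\label{sec:background}

Logarithms are to base two. Words $a,b\in\{0,1\}^N$ are \emph{compatible}, written $a\sim b$, if there is no $i$ with $a_i\ne a_{i+1}$, $a_i\ne b_i$, and $a_{i+1}\neq b_{i+1}$. A binary array is \emph{valid} if consecutive rows are compatible. Equivalently, every $2\times2$ block contains two equal entries that are horizontally or vertically adjacent. The word $\zero$ is compatible with every word, and a wire held at $0$, called a \emph{shield}, decouples its two sides.

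Let $T$ be the symmetric $2^N\times2^N$ matrix with $T(a,b)=1$ if $a\sim b$ and $T(a,b)=0$ otherwise. Let $\lambda=\lambda_N$ be its largest eigenvalue and $\psi$ the positive eigenvector with $\psi(\zero)=1$. For any positive function $h$ on words, $h(\zero)\le(Th)(a)\le(Th)(\zero)$. If $h$ is largest at $\zero$, it follows that
\begin{equation}\label{eq:range}
2^{-N}(Th)(\zero)\le (Th)(a)\le(Th)(\zero).
\end{equation}
In particular, $2^{-N}\le\psi\le1$. A positive function $v$ defines the transition law
\[
P_v(b\mid a)=\frac{T(a,b)v(b)}{(Tv)(a)} .
\]
Under $P_\psi$, a valid continuation $x_1,\dots,x_k$ of $x_0$ has probability
\begin{equation}\label{eq:path}
\lambda^{-k}\psi(x_k)/\psi(x_0)\ge2^{-N}\lambda^{-k}.
\end{equation}

Cutting an array in two, or joining two arrays by a shield, gives $\lambda_{N+N'}\le\lambda_N\lambda_{N'}\le\lambda_{N+N'+1}$. By Fekete's lemma, $C=\lim_N N^{-1}\log\lambda_N$ exists and
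\begin{equation}\label{eq:fekete}
CN\le\log\lambda_N\le C(N+1).
\end{equation}
A Rayleigh quotient, as in \cite{LouM}, bounds $C$ from below. Let $\varphi(a)=(2/3)^{d/2}$, where $d$ is the number of $i$ with $a_i\ne a_{i+1}$. Then $\langle\varphi,\varphi\rangle=2(5/3)^{N-1}$. Summing first over $a$ with $a\oplus b$ fixed gives
\[
\langle\varphi,T\varphi\rangle=2\begin{pmatrix}1&1\end{pmatrix}
\begin{pmatrix}5/3&\sqrt{8/3}\\ \sqrt{8/3}&1\end{pmatrix}^{N-1}
\begin{pmatrix}1\\1\end{pmatrix}.
\]
The matrix has largest eigenvalue $3$, so $C\ge\log(9/5)>0.8479$.

An \emph{$(N,M,t,\ell)$ code} starts from a fixed word $x_0$. In cycle $\tau$ the encoder receives one of $M$ messages, $m_\tau$, and sends a word $x_\tau\sim x_{\tau-1}$ that depends on $m_1,\dots,m_\tau$. The receiver sees $x_\tau$ with at most $t$ bits complemented. It must recover $m_\tau$ from the first $\tau+\ell$ received words, for all messages and all error patterns. We call $\ell$ the \emph{latency}.

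A family of codes is \emph{efficient} if a randomized polynomial-time algorithm outputs, with probability at least $1-2^{-N}$, a \emph{design string} with the following property. Given this string, the encoder and decoder are deterministic, use time and memory polynomial in $N$ in each cycle, and satisfy the above requirements in all cycles.

We use the following result; see \cite[Theorem~1.1]{LM} for this formulation and a second proof.

\begin{external}[\cite{OpenAI}]
There is a randomized algorithm that, given a simple graph and $\epsilon,\epsilon'\in(0,1)$, returns a nonnegative rational that is within a factor $1\pm\epsilon$ of the number of perfect matchings with probability at least $1-\epsilon'$. Its worst-case running time is polynomial in the input length, $1/\epsilon$, and $\log(1/\epsilon')$.
\end{external}

\section{Enumerative Joint CAC-ECC Coding Scheme}
\label{sec:scheme}

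The encoder divides $[0,1)$ among the possible next words, giving longer intervals to words with more continuations. The data select a point. The interval that contains it is the next word, and the position of the point within that interval is an \emph{offset}, which is delivered in the following cycle. We first describe the two tools behind this and then the encoder and decoder.

\subsection{Spare Wires}

Fix a word $a$ and a positive function $h$, and put $v=T^4h$. Draw five rows $X_1,\dots,X_5$ with probability proportional to
\[
T(a,X_1)T(X_1,X_2)\cdots T(X_4,X_5)h(X_5).
\]
Then $B=X_1$ has law $P_v(\cdot\mid a)$. The choice $h=\lambda^{-4}\psi$ gives $v=\psi$.

Call $J\subset\{5,\dots,N-3\}$ \emph{separated} if distinct elements differ by at least $7$. Let $J_N$ be the set of multiples of $7$ in this range. A wire $i\in J$ is \emph{spare} if $B_{i-1}=B_{i+1}\ne a_i$ and both values of $B_i$ leave $B$ compatible with $a$ and with $X_2$. Let $F\subset J$ be the set of spare wires, and put $\kappa=2^{-23}$.

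\begin{lemma}\label{lem:spare}
For every $a$, $h$, and separated $J$, the size $|F|$ stochastically dominates a $\mathrm{Binomial}(|J|,\kappa)$ variable. Given $F$ and all entries of $X_1,\dots,X_5$ other than $(B_i)_{i\in F}$, the bits $(B_i)_{i\in F}$ are independent and uniform.
\end{lemma}

The proof is in Appendix~\ref{app:spare}. Two consequences are immediate. First,
\begin{equation}\label{eq:minent}
P_v(b\mid a)\le\E\,2^{-|F|}\le\delta_N:=(1-\kappa/2)^{|J_N|}=2^{-\Omega(N)}.
\end{equation}
Second, if the support of $c\in\{0,1\}^N$ contains a separated set $J$, then
\begin{equation}\label{eq:fourier}
\bigl|\E(-1)^{c\cdot B}\bigr|\le\Pp(F=\emptyset)\le(1-\kappa)^{|J|}.
\end{equation}

\subsection{Approximate Counting}

We do not know how to approximate $\psi$ itself, because we have no bound on the spectral gap of $T$. The next lemma supplies a substitute.

\begin{lemma}\label{lem:count}
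Let $0<\eta\le1/100$ and $\epsilon'>0$. A randomized algorithm outputs a rational $\mu$ and a string such that, with probability at least $1-\epsilon'$, the following holds. There is a function $v=T^4h$, with $h$ positive, for which
\[
(1-3\eta)\lambda\le\mu\le\lambda,\qquad Tv\ge\mu v,\qquad 2^{-N}v(\zero)\le v\le v(\zero).
\]
The string determines numbers $\hat v(b)\in[v(b),(1+\eta)v(b)]$. For every $a$, it also determines a partition of $[0,1)$ into half-open intervals $I(b\mid a)$, $b\sim a$, in lexicographic order, whose lengths satisfy
\[
(1-\eta)P_v(b\mid a)\le q(b\mid a)\le(1+\eta)P_v(b\mid a).
\]
Given the string, one can deterministically compute $\hat v(b)$, the endpoints of $I(b\mid a)$, and the word whose interval contains a given rational. All running times are polynomial in $N$, $1/\eta$, $\log(1/\epsilon')$, and the input length.
\end{lemma}

The proof is in Appendix~\ref{app:count}.

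\subsection{Encoder}

Let $g$ be a binary polynomial of degree $r$ with $g(0)=1$. The ECC $\mathcal C$ consists of the words $b$ for which $g(x)$ divides $\sum_i b_ix^{i-1}$. Put $p=2^{-r}$, and apply Lemma~\ref{lem:count} with $\eta=1/(17N)$ and $\epsilon'=2^{-N-1}$. Define
\[
L=\Bigl\lceil\frac{20N}{p\eta^2}\Bigr\rceil,\quad
W=\Bigl\lfloor\frac{\eta\mu}{L}\Bigr\rfloor,\quad
S=\Bigl\lfloor\frac{(1-7\eta)\mu}{L}\Bigr\rfloor,\quad
D=\lfloor(1-5\eta)pL\rfloor .
\]
A word $b$ is given $w(b)=\lceil W\hat v(b)/\hat v(\zero)\rceil$ offsets. The state of the encoder is a pair $(a,u)$, where $a$ is the last word sent and $0\le u<w(a)$. It starts at $(\zero,0)$. A message is a pair $(s,d)$ with $0\le s<S$ and $1\le d\le D$, so that $M=SD$.

Divide $[0,1)$ into the \emph{slices} $[j/L,(j+1)/L)$, $0\le j<L$. The design string includes independent shifts $\xi_0,\dots,\xi_{L-1}$, uniform on the multiples of $2^{-3N}$ in $[0,1)$. With $S'=S+2W$, the $j$th \emph{candidate} for $(a,u,s)$ is
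\begin{equation}\label{eq:cand}
z_j(u,s)=\frac1L\Bigl(j+\fr\Bigl(\xi_j+\frac{uS'+s}{w(a)S'}\Bigr)\Bigr),
\end{equation}
where $\fr$ is the fractional part. For fixed $a$ and $j$, these points lie in slice $j$ on a lattice of spacing $1/\Gamma(a)$, where $\Gamma(a)=Lw(a)S'$. The $2W$ unused values of $s$ form a guard band between different values of $u$.

Call $I(b\mid a)$ \emph{admissible} if $b\in\mathcal C$ and the interval lies within one slice. The encoder operates as follows.
\begin{enumerate}
\item Among $z_0(u,s),\dots,z_{L-1}(u,s)$, take the $d$th candidate $z$ that lies in an admissible interval.
\item Send the word $b$ with $z\in I(b\mid a)$.
\item With $\alpha$ the left endpoint of $I(b\mid a)$, move to the state $(b,u')$, where $u'=\lfloor\Gamma(a)(z-\alpha)\rfloor$.
\end{enumerate}
Appendix~\ref{app:main} shows that at least $D$ candidates are always available in the first step, and that
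\begin{equation}\label{eq:fit}
\Gamma(a)\,q(b\mid a)\le w(b)\le2W .
\end{equation}
In particular $u'<w(b)$, so the new state is legitimate.

\subsection{Decoder}

The decoder first corrects each received word using $\mathcal C$. Let $a,b,c$ be three consecutive corrected words.

The interval $I(b\mid a)$ identifies the slice $j$. Candidates in this slice with different values of $u$ are more than $2W/\Gamma(a)$ apart. By \eqref{eq:fit}, all candidates in $I(b\mid a)$ therefore have the same $u$, which the decoder reads from \eqref{eq:cand}. Thus two consecutive words reveal the offset attached to the first of them.

Applied to $(b,c)$, this rule gives $u'$. The decoder then finds $z$ as the unique lattice point of slice $j$ with $\lfloor\Gamma(a)(z-\alpha)\rfloor=u'$, and obtains $s$ from \eqref{eq:cand}. Finally, $d$ is the number of candidates $z_0(u,s),\dots,z_j(u,s)$ that lie in admissible intervals.

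\section{Rate and Minimum-Distance Analysis}
\label{sec:analysis}

\subsection{Rate}

The next theorem gives the performance of the scheme.

\begin{theorem}\label{thm:main}
There is a constant $N_0$ such that the following holds for all $N\ge N_0$ and all $g$ with $g(0)=1$ and degree $r\le2^{-12}\sqrt N$. With probability at least $1-2^{-N}$ over the design string, the scheme of Section~\ref{sec:scheme} carries
\[
M\ge(1-1/N)\,2^{-r}\lambda_N
\]
messages per cycle, for every message sequence. Consecutive words are compatible, every word lies in $\mathcal C$, and $m_\tau$ is determined by $x_{\tau-1},x_\tau,x_{\tau+1}$. The design, and the encoding and decoding of one message, take time polynomial in $N$ and $2^r$.
\end{theorem}

The proof is in Appendix~\ref{app:main}.

\begin{example}
Let $\mathcal C$ be a cyclic redundancy check with a fixed number $r$ of parity bits, so that $R_{\mathsf{ECC}}=1-r/N$. By \eqref{eq:fekete}, the rate of the scheme is at least
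\[
C+R_{\mathsf{ECC}}-1-O(N^{-2}).
\]
This is \eqref{eq:nk} with $R_{\mathsf{CAC}}(a)$ replaced by $C>0.8479$. No assumption on the previous word or on its free wires is needed.
\end{example}

\subsection{Minimum Distance}

A shortened BCH code of length $N$ and minimum distance at least $2t+1$ has $r\le t\lceil\log(N+1)\rceil$, and hence $2^r\le(2N)^t$. For fixed $t$, Theorem~\ref{thm:main} therefore gives efficient $(N,M,t,1)$ codes with
\begin{equation}\label{eq:bch}
M\ge(1-1/N)\frac{\lambda_N}{(2N)^t}.
\end{equation}
Niesen and Kudekar observed that the CAC redundancy does not increase the minimum distance of their code \cite[Theorem~3]{NK}. The next theorem shows that, at a fixed distance, no code can gain more than a constant number of bits from it.

\begin{theorem}\label{thm:converse}
For every $t$ there is a constant $A_t$, with $A_0=1$, such that every $(N,M,t,\ell)$ code satisfies
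\[
M\le A_t\,\frac{\lambda_N}{N^t},
\]
regardless of its latency $\ell$.
\end{theorem}

The proof is in Appendix~\ref{app:converse}. Combining it with \eqref{eq:fekete} and \eqref{eq:bch} shows that the largest possible value of $\log M$ is $CN-t\log N+O(1)$. Solving for $N$ gives the following.

\begin{corollary}
Fix $t$. The smallest number of wires for which a $t$-error-correcting code of any latency carries $K$ bits per cycle is $(K+t\log K)/C+O(1)$. Efficient codes of latency one attain this number up to an additive constant.
\end{corollary}

\section{Cost of Zero Latency}
\label{sec:latency}

The scheme of Section~\ref{sec:scheme} needs the word $x_{\tau+1}$ to finish decoding $m_\tau$. This cannot be avoided in a code that is optimal up to a constant factor.

\begin{theorem}\label{thm:zero}
For every $t$ there is a constant $A'_t$ such that every $(N,M,t,0)$ code satisfies
\[
M\le A'_t\,\frac{\lambda_N}{N^{t+1/2}} .
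\]
\end{theorem}

The proof is in Appendix~\ref{app:zero}. The reason is that a code without latency cannot defer information. From its least favorable word it must be able to send every message, and only $O(\lambda_N/\sqrt N)$ successors are at least as favorable.

Efficient codes without latency can still approach capacity at a polynomial speed.

\begin{theorem}\label{thm:poly}
For every fixed $t$ there are efficient $(N,M,t,0)$ codes with
\[
\log M\ge CN-O(N^{5/6}).
\]
The message $m_\tau$ is decoded from the received words of cycles $\tau-1$ and $\tau$.
\end{theorem}

The proof is in Appendix~\ref{app:poly}. Rate $C-\gamma$ is thus reached with $O(\gamma^{-6})$ wires and complexity polynomial in $1/\gamma$, whereas the strip constructions \cite{HR,TER} use graphs of size exponential in $1/\gamma$. We do not know whether efficient codes without latency can come within $O(\log N)$ bits of the optimum.

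\appendices

\section{Proof of Lemma~\ref{lem:spare}}
\label{app:spare}

Regard $a$ as row $0$. For $i\in J$, let the \emph{box} of $i$ consist of rows $1,\dots,4$ and columns $i-3,\dots,i+2$. Since $J$ is separated, no $2\times2$ block meets two boxes. Condition on all entries outside the boxes. This fixes $X_5$, so the contents of the boxes are independent, and each is uniform on its valid fillings. A box has $24$ entries, and whether $i$ is spare depends only on its box and on $a$. For the first claim it thus suffices to exhibit two valid fillings in which $i$ is spare.

Renumber columns $i-4,\dots,i+3$ as $0,\dots,7$, so that $i$ becomes $4$. For arbitrary surrounding entries, fill the box as follows, where a bar denotes the complement:
\[
\begin{array}{c|cccccc|c}
a_0&a_1&a_2&a_3&a_4&a_5&a_6&a_7\\ \hline
\alpha_1&a_1&a_2&\bar a_4&\star&\bar a_4&a_6&\beta_1\\
\alpha_2&\alpha_2&a_2&\beta_2&\beta_2&\beta_2&\beta_2&\beta_2\\
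\alpha_3&\alpha_3&\alpha_3&\alpha_3&c_4&\beta_3&\beta_3&\beta_3\\
\alpha_4&c_1&c_2&c_3&c_4&c_5&c_6&\beta_4\\ \hline
c_0&c_1&c_2&c_3&c_4&c_5&c_6&c_7
\end{array}
\]
We check that each block contains an equal adjacent pair.
\begin{itemize}
\item Rows $0$ and $1$ agree in columns $1$, $2$, and $6$. This leaves the blocks in columns $(3,4)$ and $(4,5)$. For $j\in\{3,5\}$, either $a_j=a_4$, which is an equal horizontal pair, or $a_j=\bar a_4$, which gives an equal vertical pair.
\item Rows $1$ and $2$ agree in column $2$, and row $2$ is constant on columns $0,1$ and on columns $3,\dots,7$.
\item For rows $2$ and $3$, row $3$ is constant on columns $0,\dots,3$ and row $2$ on columns $3,\dots,7$.
\item Rows $3$ and $4$ agree in column $4$, and row $3$ is constant on columns $0,\dots,3$ and on columns $5,6,7$.
\item Rows $4$ and $5$ agree in columns $1,\dots,6$.
\end{itemize}
None of these checks uses $\star$. Both of its values therefore give valid fillings in which $i$ is spare, and this has conditional probability at least $2/2^{24}=\kappa$.

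For the second claim, condition instead on all entries other than $(B_i)_{i\in J}$. This determines $F$. No block contains two of the remaining entries, so they are independent. Those with $i\in F$ are uniform, since both values are allowed. \hfill\IEEEQED

\section{Proof of Lemma~\ref{lem:count}}
\label{app:count}

We first reduce to perfect matchings the problem of counting valid arrays with $k$ rows below a given row $a$, where the row after $a$ has a given prefix. Add a zero column on each side and a zero row at the bottom. This does not change the count. The fixed entries now form a connected set that contains the whole border.

Call a pair of adjacent entries a \emph{side}, and call it a \emph{wall} if the two entries differ. Each block has four sides and an even number of walls. It is allowed exactly when it has zero or two walls. Conversely, a choice of walls that is even in every block determines an array up to complementation. Because the fixed entries are connected, the arrays to be counted correspond bijectively to the choices of walls that have zero or two walls in every block and are correct on all sides joining two fixed entries.

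For each block create two \emph{hubs}, joined by an edge and also by a path of length three. Add four \emph{terminals}, one for each side, each adjacent to both hubs. If a side joins two fixed entries, delete its terminals if it is not a wall and keep them if it is. Every other side belongs to two blocks, and we join its two terminals by an edge. The resulting graph is simple.

In a perfect matching, declare a side to be a wall if its terminals are matched to hubs. Within a block there are only two possibilities. Either no terminal is matched to a hub, and the hubs and the path can be matched in two ways. Or exactly two terminals are, and they can be assigned to the hubs in two ways. The number of perfect matchings is therefore the number of arrays times $2^{\text{number of blocks}}$. By Theorem~A, all these counts can be approximated in polynomial time.

We next construct $\mu$ and $v$. Let $k=\lceil N/\eta\rceil$, and let $\one$ be the all-one function. From $\psi\le\one\le2^N\psi$ we get
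\[
\lambda^k\le(T^k\one)(\zero)\le2^N\lambda^k .
\]
The $k$th root of this array count lies in $[\lambda,(1+\eta)\lambda]$. Estimating the count and scaling the root gives a rational $\mu$ with $(1-3\eta)\lambda\le\mu\le(1-\eta)\lambda$. Since $(\mu/\lambda)^k\le2^{-N}$,
\[
T^k\one\ge\lambda^k\psi\ge2^{-N}\lambda^k\one\ge\mu^k\one .
\]
Put $h=\sum_{j=0}^{k-1}\mu^{-j}T^j\one$ and $v=T^4h$. The sum telescopes to give
\[
Th-\mu h=\mu\bigl(\mu^{-k}T^k\one-\one\bigr)\ge0,
\]
and hence $Tv\ge\mu v$. The bounds $2^{-N}v(\zero)\le v\le v(\zero)$ follow from \eqref{eq:range}, applied to $T^3h$.

It remains to construct the intervals. For a binary string $\sigma$ of length at most $N$, let $Z(a,\sigma)$ be the sum of $v(b)$ over all $b\sim a$ with prefix $\sigma$. This is a positive combination of $k$ array counts. There are fewer than $2^{2N+1}$ pairs $(a,\sigma)$. By Theorem~A and a union bound, with probability at least $1-\epsilon'/2$ a single random tape of polynomial length yields estimates $\hat Z(a,\sigma)$ within a factor $1\pm\eta/(4N)$ for all pairs at once. We allow the same failure probability for $\mu$. Fix this tape as the output string, so that $\hat Z$ is a deterministic function.

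Since $v(b)=Z(\zero,b)$, rescaling $\hat Z(\zero,b)$ gives $\hat v(b)$. Starting with $[0,1)$ for the empty prefix, divide the interval of $\sigma$ between $\sigma0$ and $\sigma1$ in the ratio $\hat Z(a,\sigma0):\hat Z(a,\sigma1)$, discarding empty intervals. With exact values, the final lengths would be $P_v(b\mid a)$. Each of the $N$ divisions changes a length by a factor between $1-\eta/(2N)$ and its reciprocal, which gives the bounds on $q$. Computing an interval or locating a point takes $2N$ evaluations of $\hat Z$ and exact rational arithmetic. \hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:main}}
\label{app:main}

Assume that the algorithm of Lemma~\ref{lem:count} succeeds. We have $L=2^{O(\sqrt N)}$, while $\mu=2^{\Omega(N)}$ and $\delta_N=2^{-\Omega(N)}$. For large $N$, therefore,
\begin{equation}\label{eq:large}
L\delta_N\le\eta^2p/4,\qquad \mu/L\ge2/\eta .
\end{equation}
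In particular $W\ge2$ and $W\ge\eta\mu/(2L)$.

We start with \eqref{eq:fit}. Put $\Omega=W/\hat v(\zero)$. Then
\[
\Omega v(b)\le w(b)\le(1+\eta)\Omega v(b)+1\le2W,\qquad \Omega v(\zero)\ge W/2 .
\]
Let $Z=(Tv)(a)$. Lemma~\ref{lem:count} gives $Z\ge\mu v(a)$, and \eqref{eq:minent} with $b=\zero$ gives $Z\ge v(\zero)/\delta_N$. Hence
\[
\frac{w(a)}{Z}\le\frac{(1+\eta)\Omega}{\mu}+\frac{2\delta_N\Omega}{W}
\le\frac{\Omega}{\mu}\Bigl(1+\eta+\frac{4L\delta_N}{\eta}\Bigr)
\le(1+2\eta)\frac\Omega\mu .
\]
Since $LS'\le(1-5\eta)\mu$,
\[
\Gamma(a)q(b\mid a)\le LS'(1+\eta)v(b)\frac{w(a)}{Z}
\le(1-5\eta)(1+\eta)(1+2\eta)\,\Omega v(b)\le w(b).
\]

We next show that $\mathcal C$ receives its share of $P_v(\cdot\mid a)$ for every $a$. For a linear functional $\phi$ on $\mathbb F_2[x]/(g)$, let $c^\phi$ be the word with entries $c^\phi_i=\phi(x^{i-1})$. Then
\[
P_v(\mathcal C\mid a)=p\sum_\phi\E(-1)^{c^\phi\cdot B}.
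\]
Because $g(0)=1$, any $r$ consecutive powers of $x$ form a basis of $\mathbb F_2[x]/(g)$. If $\phi\ne0$, then $c^\phi$ has no $r$ consecutive zeros. A greedy choice thus finds in its support a separated set of size $\lfloor(N-1)/(r+6)\rfloor$. For $r\le2^{-12}\sqrt N$ and large $N$, $\kappa$ times this size is at least $r+\ln(17N)$. By \eqref{eq:fourier}, each term with $\phi\ne0$ has absolute value at most $\eta p$, and so
\[
P_v(\mathcal C\mid a)\ge(1-\eta)p .
\]
Fewer than $L$ intervals meet two slices, and each has length at most $2\delta_N$. By \eqref{eq:large}, the admissible intervals have total length at least
\[
(1-\eta)^2p-2L\delta_N\ge(1-3\eta)p .
\]

Now fix $(a,u,s)$ and consider the random shifts. The candidates $z_j(u,s)$ are independent, and each is uniform on an equally spaced set of $2^{3N}$ points in its slice. There are at most $2^N$ admissible intervals. The probability that $z_j$ lies in one of them thus differs from their relative length in slice $j$ by at most $2^{-2N}\le\eta p$. The expected number of candidates in admissible intervals is at least $(1-4\eta)pL$. By the Chernoff bound, there are fewer than $D$ with probability at most
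\[
\exp\bigl(-\eta^2(1-4\eta)pL/2\bigr)\le e^{-9N}.
\]
There are at most $2^{3N}$ triples $(a,u,s)$. Including the failure probability of Lemma~\ref{lem:count}, with probability at least $1-2^{-N}$ the encoder is well defined for all states and messages.

By construction, it sends a word $b\in\mathcal C$ with $b\sim a$. In slice $j$, the candidates occupy lattice positions $uS'+s$ modulo $w(a)S'$ with $s<S=S'-2W$. Positions with different $u$ have cyclic distance more than $2W$, so \eqref{eq:fit} justifies the decoder of Section~\ref{sec:scheme}. Encoding and decoding take $O(L)$ calls to the procedures of Lemma~\ref{lem:count}. Finally,
\[
M=SD\ge(1-8\eta)(1-6\eta)p\mu\ge(1-17\eta)p\lambda=(1-1/N)2^{-r}\lambda .
\]
This completes the proof. \hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:converse}}
\label{app:converse}

Say that $b$ has an \emph{isolated bit} at $i$ if $b_{i-1}=b_{i+1}\ne b_i$. Let $b'$ be obtained by complementing that bit. Both blocks that meet column $i$ then contain an equal horizontal pair of $b'$. Hence every word compatible with $b$ is compatible with $b'$. Since $\lambda\psi=T\psi$, this also gives $\psi(b')\ge\psi(b)$.

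Put $n_0=\lceil\kappa|J_N|/4\rceil$. Call a word \emph{rich} if it has at least $n_0$ isolated bits in $J_N$, and \emph{poor} otherwise. Exactly one of the two values of a spare wire is an isolated bit. By Lemma~\ref{lem:spare}, the number of isolated bits of $B\sim P_\psi(\cdot\mid a)$ in $J_N$ dominates a $\mathrm{Binomial}(|J_N|,\kappa/2)$ variable. The Chernoff bound gives
\begin{equation}\label{eq:poor}
P_\psi(\text{poor}\mid a)\le e^{-\kappa|J_N|/16}\qquad\text{for every }a.
\end{equation}

Assume that $n_0\ge t$. Give a poor word the weight $\omega(b)=1$ and a rich word the weight $\omega(b)=\binom{n_0}{t}^{-1}$. For poor $b$ let $\mathcal B(b)=\{b\}$. For rich $b$ let $\mathcal B(b)$ consist of the words obtained by complementing exactly $t$ of its isolated bits in $J_N$. In both cases
\begin{equation}\label{eq:ball}
\sum_{b'\in\mathcal B(b)}\omega(b')\ge1 .
\end{equation}
Each $b'\in\mathcal B(b)$ is within distance $t$ of $b$ and is compatible with every word that is compatible with $b$. Let
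\[
\theta=\max_a\sum_bP_\psi(b\mid a)\omega(b).
\]
Then $\theta=1$ if $t=0$, and $\theta=O(N^{-t})$ in general by \eqref{eq:poor}.

Consider an $(N,M,t,\ell)$ code. Let the first $n$ messages vary, fix the following $\ell$, and put $k=n+\ell$. For each resulting sequence $x_1,\dots,x_k$, the set $\mathcal B(x_1)\times\cdots\times\mathcal B(x_k)$ consists of valid continuations of $x_0$ that the receiver might observe. These $M^n$ sets are disjoint, since the decoder recovers the first $n$ messages. By \eqref{eq:ball} and \eqref{eq:path},
\[
M^n\le\sum_{x_0\sim y_1\sim\cdots\sim y_k}\ \prod_{\tau=1}^k\omega(y_\tau)
\le2^N\lambda^k\theta^k .
\]
Letting $n\to\infty$ gives $M\le\theta\lambda$. For the finitely many $N$ with $n_0<t$, use the bound $M\le\lambda$ from the case $t=0$ and enlarge $A_t$. \hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:zero}}
\label{app:zero}

We keep the notation of Appendix~\ref{app:converse} and may assume that $N$ is large. Put $\rho=(1-\kappa/2)^{-1}$. We first show that complementing an isolated bit of $b$ at $i\in J_N$ gives a word $b'$ with
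\begin{equation}\label{eq:strict}
\psi(b')\ge\rho\,\psi(b).
\end{equation}
Every word compatible with $b$ is compatible with $b'$, so $\psi(b)/\psi(b')$ is the probability that $B$, drawn from $P_\psi(\cdot\mid b')$, is compatible with $b$. Write $(b_{i-1},b_i)=(\beta,\bar\beta)$, so that $b'_i=\beta$. By Lemma~\ref{lem:spare} with $J=\{i\}$, with probability at least $\kappa/2$ wire $i$ is spare and $B_i=\beta$. In that case $(B_{i-1},B_i)=(\bar\beta,\beta)$, so $B$ is not compatible with $b$. This proves \eqref{eq:strict}.

Consider an $(N,M,t,0)$ code. Among all words that occur on the bus for some message sequence, let $a$ minimize $\psi$, and fix a history that ends in $a$. The $M$ messages lead to next words $b^{(1)},\dots,b^{(M)}$. The sets $\mathcal B(b^{(m)})$ are disjoint because the latency is zero. All of them are contained in
\[
\mathcal A=\{b\sim a:\psi(b)\ge\psi(a)\}.
\]
Each $b\in\mathcal A$ has $P_\psi(b\mid a)\ge1/\lambda$. Hence \eqref{eq:ball} and \eqref{eq:poor} give
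\begin{equation}\label{eq:zero}
M\le\sum_{b\in\mathcal A}\omega(b)\le\lambda e^{-\kappa|J_N|/16}+\binom{n_0}{t}^{-1}|\mathcal A| .
\end{equation}

To bound $|\mathcal A|$, divide it into the layers
\[
\mathcal A_j=\{b\in\mathcal A:\rho^j\le\psi(b)/\psi(a)<\rho^{j+1}\},\qquad j\ge0 .
\]
Apply Lemma~\ref{lem:spare} with $v=\psi$ and $J=J_N$, and condition as in its second claim. Then $B$ is uniform on a cube of dimension $|F|$. Identify a point of this cube with the set of spare wires at which it has an isolated bit. By \eqref{eq:strict}, each $\mathcal A_j$ meets the cube in an antichain. By Sperner's theorem, an antichain occupies a fraction at most
\[
2^{-|F|}\binom{|F|}{\lfloor|F|/2\rfloor}\le(|F|+1)^{-1/2}
\]
of the cube. The binomial domination gives $\E(|F|+1)^{-1}\le(\kappa|J_N|)^{-1}$. By Jensen's inequality,
\[
P_\psi(\mathcal A_j\mid a)\le(\kappa|J_N|)^{-1/2}.
\]
Each word of $\mathcal A_j$ has probability at least $\rho^j/\lambda$. Therefore
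\[
|\mathcal A|\le\lambda(\kappa|J_N|)^{-1/2}\sum_{j\ge0}\rho^{-j}=O(\lambda/\sqrt N).
\]
Substituting this into \eqref{eq:zero} proves the theorem. \hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:poly}}
\label{app:poly}

Reserve $O(t\log N)$ wires for individually shielded BCH parities, as in \cite{SS}. Divide the remaining wires into $n$ tracks of width $\nu=\lfloor N^{1/6}\rfloor$, separated by shields. Then $n=\Theta(\nu^5)$ and $n\nu=N-O(N^{5/6})$. The parities correct $t$ errors in each word, so it suffices to construct a noiseless code on the tracks.

We begin with a single track. Apply Lemma~\ref{lem:count} with width $\nu$, $\eta=1/100$, and $\epsilon'=2^{-2N}$. Add a reset to the zero word:
\[
Q(b\mid a)=(1-1/\nu)\,q(b\mid a)+\frac1\nu\,1\{b=\zero\}.
\]
For $b\sim a$ put $\iota(a,b)=\lfloor-\log Q(b\mid a)\rfloor$. Since $v\ge2^{-\nu}v(\zero)$ and $Tv\le2^\nu v(\zero)$, we have $0\le\iota\le3\nu$. Define
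\[
f_0(a)=\sum_bQ(b\mid a)\iota(a,b),\qquad f_{k+1}(a)=\sum_bQ(b\mid a)f_k(b).
\]

Let $A$ have the stationary law of $Q$, and draw $B$ from $q(\cdot\mid A)$. Stationarity gives
\[
\E\log v(A)=(1-1/\nu)\,\E\log v(B)+\nu^{-1}\log v(\zero)\ge\E\log v(B).
\]
Lemma~\ref{lem:count} gives $-\log q(b\mid a)\ge\log\mu-1+\log v(a)-\log v(b)$. Hence $H(B\mid A)\ge\log\mu-1$. By concavity of entropy and $\log\mu\le\nu$,
\[
\E f_0(A)\ge(1-1/\nu)(\log\mu-1)-1\ge\log\mu-3 .
\]
Two copies of the chain can be coupled to reset together. For $k_0=\lceil\nu\ln(3\nu)\rceil$, this gives
\begin{equation}\label{eq:mix}
f_{k_0}(a)\ge\E f_0(A)-3\nu(1-1/\nu)^{k_0}\ge\log\mu-4\qquad\text{for every }a.
\end{equation}
Put $\zeta=1/(k_0+1)$. Averaging polynomially many simulated runs of $Q$ gives estimates $\hat f_k(a)\in[0,3\nu]$. By Hoeffding's inequality and a union bound, except with probability $2^{-2N}$ one fixed random tape gives $|\hat f_k(a)-f_k(a)|\le\zeta$ for all $a$ and all $k\le k_0$. Add this tape to the design string.

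Now consider all tracks. Call a transition from $a=(a^1,\dots,a^n)$ to a compatible tuple $b$ \emph{good} if
\begin{align*}
\sum_i\iota(a^i,b^i)&\ge\sum_i\hat f_0(a^i)-3n\zeta,\\
\sum_i\hat f_k(b^i)&\ge\sum_i\hat f_{k+1}(a^i)-3n\zeta\qquad(0\le k<k_0).
\end{align*}
These conditions can be tested in polynomial time. Draw $b$ from the product law $Q^{\otimes n}(\cdot\mid a)$. The mean of each left side exceeds the right side by at least $n\zeta$. By Hoeffding's inequality, some condition fails with probability at most
\[
(k_0+1)\exp\Bigl(-\frac{2n\zeta^2}{9\nu^2}\Bigr)=\exp\bigl(-\Omega(\nu/\log^2\nu)\bigr).
\]
For large $N$, the good transitions out of every $a$ thus have probability at least $1/2$.

Call $a$ \emph{settled} if it is the endpoint of $k_0$ consecutive good transitions. A good transition from a settled state leads to a settled state. The design algorithm finds a settled initial state by rejection sampling, except with probability $2^{-2N}$. If $a$ is settled and $a\to b$ is good, then chaining the conditions backward over $k_0+1$ transitions and using \eqref{eq:mix} gives
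\[
\sum_i\iota(a^i,b^i)\ge n(\log\mu-4-\zeta)-3n\zeta(k_0+1)\ge n(\log\mu-8).
\]
Such a transition therefore has probability at most $\epsilon:=(256/\mu)^n$.

Nesting the intervals of the tracks partitions $[0,1)$ into computable intervals of lengths $Q^{\otimes n}(b\mid a)$. Take $L=10N$ slices with fresh random shifts $\xi_j$ as in Section~\ref{sec:scheme}, and put $M=\lfloor1/(L\epsilon)\rfloor$. The candidates for the message $m\in\{0,\dots,M-1\}$ are
\[
z_j(m)=\frac1L\bigl(j+\fr(\xi_j+m/M)\bigr),\qquad 0\le j<L .
\]
Call an interval admissible if its transition is good and it lies within one slice. For settled $a$, the admissible intervals have total length at least $1/2-L\epsilon\ge2/5$. As in Appendix~\ref{app:main}, the expected number of candidates in admissible intervals is then at least $L/3$. By independence, there is none with probability at most $e^{-L/3}$. A union bound over at most $2^{2N}$ pairs $(a,m)$ shows that, with overall probability at least $1-2^{-N}$, every message has such a candidate in every settled state.

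The encoder sends the word of the first such candidate, and so the state remains settled. The interval of this word lies in one slice and has length at most $\epsilon\le1/(LM)$. It therefore contains exactly one point $z_j(m)$, and the decoder recovers $m$ from $a$ and $b$. Finally, $\log\mu\ge C\nu-1$ by \eqref{eq:fekete}, so
\[
\log M\ge n(C\nu-9)-O(\log N)=CN-O(N^{5/6}).
\]
This completes the proof. \hfill\IEEEQED

\begin{thebibliography}{99}

\bibitem{VK} B.~Victor and K.~Keutzer, ``Bus encoding to prevent crosstalk delay,'' in \emph{Proc. IEEE/ACM ICCAD}, 2001, pp. 57--63.

\bibitem{DGK} C.~Duan, K.~Gulati, and S.~P. Khatri, ``Memory-based cross-talk canceling CODECs for on-chip buses,'' in \emph{Proc. IEEE ISCAS}, 2006.

\bibitem{Chang} C.-S. Chang, J.~Cheng, T.-K. Huang, X.-C. Huang, and D.-S. Lee, ``A bit-stuffing algorithm for crosstalk avoidance in high speed switching,'' in \emph{Proc. IEEE INFOCOM}, 2010.

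\bibitem{WI} T.~Wadayama and T.~Izumi, ``Bounds on asymptotic rate of capacitive crosstalk avoidance codes for on-chip buses,'' arXiv:1601.06880, 2016.

\bibitem{PM} K.~N. Patel and I.~L. Markov, ``Error-correction and crosstalk avoidance in DSM busses,'' \emph{IEEE Trans. VLSI Syst.}, vol.~12, 2004.

\bibitem{SS} S.~R. Sridhara and N.~R. Shanbhag, ``Coding for reliable on-chip buses: A class of fundamental bounds and practical codes,'' \emph{IEEE Trans. Comput.-Aided Design Integr. Circuits Syst.}, vol.~26, pp. 977--982, 2007.

\bibitem{NK} U.~Niesen and S.~Kudekar, ``Joint crosstalk-avoidance and error-correction coding for parallel data buses,'' arXiv:1601.04961, 2016.

\bibitem{ACH} R.~L. Adler, D.~Coppersmith, and M.~Hassner, ``Algorithms for sliding block codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~29, pp. 5--22, 1983.

\bibitem{HR} S.~Halevy and R.~M. Roth, ``Parallel constrained coding with application to two-dimensional constraints,'' \emph{IEEE Trans. Inf. Theory}, vol.~48, pp. 1009--1020, 2002.

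\bibitem{TER} I.~Tal, T.~Etzion, and R.~M. Roth, ``On row-by-row coding for 2-D constraints,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, 2009; arXiv:0808.0596.

\bibitem{OpenAI} OpenAI, ``A fully polynomial randomized approximation scheme for perfect matchings in general graphs,'' preprint, github.com/openai/math, Sep. 2026.

\bibitem{LM} C.~Liu and B.~Meng, ``A simplified proof of the FPRAS for counting perfect matchings,'' arXiv:2610.26803, 2026.

\bibitem{Duda} J.~Duda, ``Asymmetric numeral systems,'' arXiv:0902.0271, 2009.

\bibitem{OR} E.~Ordentlich and R.~M. Roth, ``Capacity lower bounds and approximate enumerative coding for 2-D constraints,'' in \emph{Proc. IEEE ISIT}, 2007.

\bibitem{TVZ} L.~Trevisan, S.~Vadhan, and D.~Zuckerman, ``Compression of samplable sources,'' \emph{Comput. Complexity}, vol.~14, pp. 186--227, 2005.

\bibitem{Fair} I.~J. Fair, W.~D. Grover, W.~A. Krzymien, and R.~I. MacDonald, ``Guided scrambling: A new line coding technique for high bit rate fiber optic transmission systems,'' \emph{IEEE Trans. Commun.}, vol.~39, pp. 289--297, 1991.

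\bibitem{SB} M.~Schwartz and J.~Bruck, ``Constrained codes as networks of relations,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, pp. 2179--2195, 2008.

\bibitem{McQ} C.~McQuillan, ``Approximating Holant problems by winding,'' arXiv:1301.2880, 2013.

\bibitem{CL} J.-Y. Cai and T.~Liu, ``Counting perfect matchings and the eight-vertex model,'' arXiv:1904.10493, 2019.

\bibitem{FVY} A.~Fazeli, A.~Vardy, and E.~Yaakobi, ``Generalized sphere packing bound,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, pp. 2313--2334, 2015.

\bibitem{Erdos} P.~Erd\H{o}s, ``On a lemma of Littlewood and Offord,'' \emph{Bull. Amer. Math. Soc.}, vol.~51, pp. 898--902, 1945.

\bibitem{LouM} E.~Louidor and B.~Marcus, ``Improved lower bounds on capacities of symmetric 2-dimensional constraints using Rayleigh quotients,'' arXiv:0903.1716, 2009.

\end{thebibliography}

\end{document}
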